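\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ve}{\varepsilon}
\newcommand{\sg}{\sigma}
\newcommand{\bi}{\mathbf i}
\newcommand{\Z}{\mathfrak Z}
\newcommand{\dc}{\Sigma(K)}
\newcommand{\hc}{HC_0^{ab}(K)}

\title[Branched double-covers and the cord ring]{Characters of branched double-covers from the cord ring: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

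\begin{document}

\begin{abstract}
We give a short proof of a theorem of Cornwell. If every reflective augmentation of a knot $K$ has rank at most three, then every $\SL_2\C$ character of the branched double-cover $\dc$ is equivariant, and the complexified abelian cord ring, modulo nilpotents, is the coordinate ring of the character variety of $\dc$. The proof rests on two elementary lemmas about $2\times2$ matrices. The same lemmas give the known correspondence between augmentations and trace-free characters of the knot group, and the known criteria for $\SU(2)$ and $\SL_2\R$ representations.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset S^3$ be a knot with exterior $E_K$ and branched double-cover $\dc$. Write $X(E_K)$ and $X(\dc)$ for the $\SL_2\C$ character varieties of their fundamental groups. The subset $X_{TF}(E_K)\subset X(E_K)$ consists of the characters that vanish on a meridian. The subset $X^\tau(\dc)\subset X(\dc)$ consists of those that are equivariant for the covering involution $\tau$.

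Ng defined a homomorphism $\Z\colon\hc\otimes\C\to\C[X(\dc)]$ on the abelian cord ring of $K$. He proved that it is an isomorphism for 2-bridge knots and conjectured that it always is \cite{Ng}. A \emph{reflective augmentation} is a ring homomorphism $\hc\to\C$. Given a diagram of $K$, it is recorded by a symmetric matrix, whose rank is called the \emph{rank} of the augmentation. Our purpose is to give a simple proof of the main theorem of Cornwell's paper \cite{Cor}.

\begin{thm}[see Theorem \ref{thm-main}]\label{intro-main}
If no reflective augmentation of $K$ has rank greater than three, then $X^\tau(\dc)=X(\dc)$, and $\Z$ induces an isomorphism $(\hc\otimes\C)/\sqrt0\cong\C[X(\dc)]$.
\end{thm}

As in \cite{Cor}, this follows from a statement about all knots, which we also prove.

\begin{thm}[see Theorem \ref{thm-corr}]\label{intro-corr}
For any knot $K$, the map dual to $\Z$ restricts to an isomorphism from $X^\tau(\dc)$ to the variety of reflective augmentations of rank at most three.
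\end{thm}

Two proofs of Theorem \ref{intro-main} are known to us. Cornwell's uses Nagasato's defining equations for $X_{TF}(E_K)$, the description of $X^\tau(\dc)$ by Nagasato and Yamaguchi \cite{NY}, a lemma of Magnus on the Fricke discriminant \cite{M}, determinantal trace identities from \cite{GM}, and an open book decomposition of $\dc$. Nagasato's \cite{Nag} is phrased in terms of \emph{ghost characters}, which are the augmentations that do not lift to $X_{TF}(E_K)$. It also passes through defining equations for $X_{TF}(E_K)$, obtained from those of \cite{GM} by handle slides in the Kauffman bracket skein algebra. Nagasato proves in addition that $\Z$ fails to induce an isomorphism when there is a ghost character. This happens for the $(4,5)$- and $(5,6)$-torus knots \cite{NS}.

The proof below uses none of these tools, and needs no equations for any character variety. It has three steps. An augmentation of rank at most three is the Gram matrix of some trace-free $2\times2$ matrices, and these automatically satisfy the Wirtinger relations (Lemma \ref{lem-matrices}). For any character $\chi$ of $\dc$, the sum $\chi+\chi\circ\tau$ depends polynomially on the augmentation of $\chi$ (Lemma \ref{lem-traces}). Finally, evaluating this sum on $g$ and on $g^2$ shows that an augmentation of rank at most three comes from only one character. Reducible characters need no separate treatment.

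With little extra work we recover Nagasato's converse and the other three theorems announced in the introduction of \cite{Cor}. These concern metabelian characters (Corollary \ref{cor-tf}), $\SU(2)$ characters (Theorem \ref{thm-su2}) and $\SL_2\R$ representations (Theorem \ref{thm-sl2r}). So the theorems here are all known, and the contribution is the proof.

Several ingredients have precedents. Cornwell builds representations of the knot group on the column space of an augmentation matrix in \cite{CorKCH}. The linear relation \eqref{eqn-linear} below appears in a remark in \cite[Section 6]{Cor}, as a check on matrices constructed by other means. The reading of trace-free $\SU(2)$ representations as colorings of a diagram by unit vectors can be found in \cite{Yon}. Fan and Whang \cite{FW} use Clifford algebras to relate configurations of unit vectors to character varieties of surfaces. The induction in Lemma \ref{lem-traces} is borrowed from the textbook evaluation of traces of Dirac matrices; see \cite[Section 5.1]{PS}.

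Sections \ref{sec-char}, \ref{sec-cord} and \ref{sec-cover} set up character varieties, the cord ring and the branched cover, and contain the two lemmas. Theorems \ref{intro-main} and \ref{intro-corr} are proved in Section \ref{sec-main}. The applications to real forms are in Section \ref{sec-appl}.

\section{Character varieties}\label{sec-char}

Let $G$ be a finitely generated group. The characters $g\mapsto\tr\rho(g)$ of representations $\rho\colon G\to\SL_2\C$ form an affine algebraic set $X(G)$. Its ring of regular functions is generated by the functions $t_g(\chi)=\chi(g)$, $g\in G$ \cite{CS}. A representation with the same character as an irreducible one is conjugate to it \cite{CS}; this is needed only from Corollary \ref{cor-tf} onward. A character is called irreducible, metabelian, and so on, if it is the character of such a representation.

The Cayley--Hamilton theorem gives, for $A,B\in\GL_2\C$,
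\begin{equation}\label{eqn-CH}
\tr(A)\tr(B)=\tr(AB)+\det(B)\tr(AB^{-1}).
\end{equation}
Hence $t_{g^{-1}}=t_g$ and
\begin{equation}\label{eqn-skein}
t_gt_h=t_{gh}+t_{gh^{-1}}=t_{gh}+t_{g^{-1}h},\qquad t_{g^2}=t_g^2-2.
\end{equation}

Put $\bi=\sqrt{-1}$. The Pauli matrices
\[
\sg_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\sg_2=\begin{pmatrix}0&-\bi\\ \bi&0\end{pmatrix},\qquad
\sg_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
are a basis of the trace-free matrices. They satisfy
\begin{equation}\label{eqn-pauli}
\sg_p\sg_q+\sg_q\sg_p=2\delta_{pq}I,\qquad \tr(\sg_1\sg_2\sg_3)=2\bi=-\tr(\sg_3\sg_2\sg_1).
\end{equation}

\section{The cord ring}\label{sec-cord}

\subsection{The cord ring from a knot diagram}
Fix any diagram $D$ of $K$ and number its arcs $1,\dots,n$. A crossing is written $(i,j,k)$, where $i$ is the over-arc and $j,k$ are the under-arcs. We use Ng's presentation of $\hc$ \cite[Section 4]{Ng}, with the signs of \cite{Cor}; the reader may take it as the definition. It is the commutative ring with generators $c_{ab}$, $1\le a,b\le n$, and relations
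\[
c_{aa}=2,\qquad c_{ab}=c_{ba},\qquad c_{lj}+c_{lk}=c_{li}c_{ij},
\]
the last for every crossing $(i,j,k)$ and every $l$. The generator $c_{ab}$ stands for a cord that runs above the diagram from arc $a$ to arc $b$.

\subsection{Augmentations}
We identify a reflective augmentation $\ve$ with the matrix of its values $\ve_{ab}=\ve(c_{ab})$. Thus an augmentation is a complex symmetric $n\times n$ matrix $\ve$, with diagonal entries $2$, such that
\begin{equation}\label{eqn-kernel}
e_j+e_k-\ve_{ij}e_i\in\ker\ve\qquad\text{for every crossing }(i,j,k).
\end{equation}
Here $e_1,\dots,e_n$ is the standard basis of $\C^n$. These matrices form an algebraic set $A(D)$, and $\C[A(D)]=(\hc\otimes\C)/\sqrt0$ by the Nullstellensatz. Let $A^3(D)$ be the closed subset of those with rank at most three.

\begin{lem}\label{lem-matrices}
Let $\ve\in A(D)$ have rank $r\le3$. There are matrices $M_1,\dots,M_n$, with the same span as $\sg_1,\dots,\sg_r$, such that
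\[
M_a^2=I,\qquad \tr(M_aM_b)=\ve_{ab},\qquad M_k=M_iM_jM_i
\]
for all $a,b$ and every crossing $(i,j,k)$.
\end{lem}

\begin{proof}
Diagonalizing the symmetric form $\ve$, write $\ve=2V^{T}V$ with $V$ an $r\times n$ matrix of rank $r$. Set $M_a=\sum_{p=1}^r V_{pa}\sg_p$. These matrices have the stated span, and by \eqref{eqn-pauli}
\[
M_aM_b+M_bM_a=\ve_{ab}I.
\]
This gives the first two identities. Since $V^T$ is injective, $\ker V=\ker\ve$, and so \eqref{eqn-kernel} yields
\begin{equation}\label{eqn-linear}
M_j+M_k=\ve_{ij}M_i.
\end{equation}
Therefore $M_iM_jM_i=(\ve_{ij}I-M_jM_i)M_i=\ve_{ij}M_i-M_j=M_k$.
\end{proof}

\section{The branched double-cover $\dc$}\label{sec-cover}

Let $m_1,\dots,m_n$ be the Wirtinger generators of $\pi_1(E_K)$. Killing their squares gives the group
\[
\Gamma=\langle m_1,\dots,m_n\mid m_a^2=1,\ \ m_k=m_im_jm_i\text{ for each crossing }(i,j,k)\rangle .
\]
It is standard that $\pi_1(\dc)$ is the index two subgroup $G\subset\Gamma$ of words of even length, and that the covering involution acts on it by $\tau(g)=m_1gm_1$. A representation $\rho\colon G\to\SL_2\C$ is \emph{equivariant} if $\rho\circ\tau=T\rho T^{-1}$ for some $T\in\SL_2\C$. By definition, $X^\tau(\dc)$ is the set of characters of such representations.

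\subsection{Characters from the cord ring}
The cord $c_{ab}$ can be homotoped through the basepoint above the diagram. Its two lifts to $\dc$ then form a loop representing $m_am_b$, up to conjugation and inversion. Ng's homomorphism takes the trace of this loop:
\[
\Z(c_{ab})=t_{m_am_b}.
\]
The formula respects the relations of $\hc$, because $m_a^2=1$, $m_bm_a=(m_am_b)^{-1}$, and at a crossing \eqref{eqn-skein} gives
\[
t_{m_lm_i}t_{m_im_j}=t_{m_lm_j}+t_{m_lm_im_jm_i}=t_{m_lm_j}+t_{m_lm_k}.
\]
The dual map $\Z^*\colon X(\dc)\to A(D)$ sends $\chi$ to the matrix $[\chi(m_am_b)]$. Note that $\tau(m_am_b)$ is the conjugate of $m_bm_a$ by $m_1m_a\in G$, so that
\begin{equation}\label{eqn-inv}
t_{\tau(m_am_b)}=t_{m_am_b}.
\end{equation}

\begin{lem}\label{lem-traces}
For every $g\in G$, the function $s_g=t_g+t_{\tau(g)}$ is a polynomial in the $t_{m_am_b}$.
\end{lem}

\begin{proof}
Conjugating $g$ by an element of $G$ preserves both summands of $s_g$, and conjugating by $m_1$ exchanges them. So $s_g$ depends only on the conjugacy class of $g$ in $\Gamma$. Apply \eqref{eqn-skein} to the pair $m_am_b,\,h\in G$ and to its image under $\tau$, and add the results. By \eqref{eqn-inv} we get
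\[
s_{m_am_bh}+s_{m_bm_ah}=t_{m_am_b}\,s_h .
\]
Taking $h=vu$ and conjugating, we obtain, for any words $u,v$ of even total length,
\begin{equation}\label{eqn-swap}
s_{u\,m_am_b\,v}+s_{u\,m_bm_a\,v}=t_{m_am_b}\,s_{uv}.
\end{equation}

Let $B$ be the $\C$-algebra generated by the $t_{m_am_b}$. We show that $s_w\in B$ by induction on the length $2p$ of the word $w$. The empty word gives the constant $4$. For $p\ge1$, equation \eqref{eqn-swap} and the inductive hypothesis show that exchanging two adjacent letters of a word of length $2p$ changes the sign of $s$, modulo the vector space $B$. With $2p-1$ exchanges we move the first letter of $w$ to the end, and the resulting word is conjugate to $w$. Hence $s_w\equiv-s_w$ modulo $B$, that is, $s_w\in B$.
\end{proof}

\subsection{Characters from trace-free representations}\label{sec-tf}
Call $\phi\colon\Gamma\to\GL_2\C$ \emph{trace-free} if $\tr\phi(m_a)=0$ for all $a$. Each $\phi(m_a)$ is then a trace-free involution, so it has determinant $-1$. Thus $\phi|_G$ takes values in $\SL_2\C$, and it is equivariant with $T=\bi\,\phi(m_1)$.

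For each $\ve\in A^3(D)$, choose matrices as in Lemma \ref{lem-matrices}. Then $m_a\mapsto M_a$ defines a trace-free representation $\phi_\ve$ of $\Gamma$. The character $\chi_\ve$ of $\phi_\ve|_G$ satisfies
\begin{equation}\label{eqn-section}
\chi_\ve\in X^\tau(\dc),\qquad \Z^*(\chi_\ve)=\ve .
\end{equation}

\section{Main results}\label{sec-main}

\begin{thm}\label{thm-corr}
For $\chi\in X(\dc)$ the following are equivalent:
\[
\text{\rm(i)}\ \ \Z^*(\chi)\in A^3(D),\qquad
\text{\rm(ii)}\ \ \chi\in X^\tau(\dc),\qquad
\text{\rm(iii)}\ \ \chi\circ\tau=\chi .
\]
Moreover, $\Z^*$ restricts to an isomorphism of algebraic sets $X^\tau(\dc)\to A^3(D)$, with inverse $\ve\mapsto\chi_\ve$.
\end{thm}

\begin{proof}
Suppose that $\ve=\Z^*(\chi)$ lies in $A^3(D)$. By \eqref{eqn-section} and Lemma \ref{lem-traces}, each $s_g$ takes the same value at $\chi$ as at $\chi_\ve$. Fix $g$ and put $x=\chi(g)$, $y=\chi(\tau(g))$ and $z=\chi_\ve(g)=\chi_\ve(\tau(g))$. Using $s_g$ and $s_{g^2}$, together with $t_{g^2}=t_g^2-2$, we find
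\[
x+y=2z,\qquad x^2+y^2=2z^2 .
\]
So $(x-y)^2=2(x^2+y^2)-(x+y)^2=0$, and $x=y=z$. Thus $\chi=\chi_\ve$, and (i) implies (ii).

Clearly (ii) implies (iii). Assume (iii), let $\chi$ be the character of $\rho$, and put $A_a=\rho(m_1m_a)$. Since $\tau$ inverts each $m_1m_a$,
\[
\tr(A_aA_bA_c)=\tr(A_a^{-1}A_b^{-1}A_c^{-1})=\tr(A_cA_bA_a)\qquad\text{for all }a,b,c.
\]
By \eqref{eqn-pauli}, the trilinear identity $\tr(PQR)=\tr(RQP)$ does not hold on the space of all $2\times2$ matrices. So the $A_a$ span a subspace of dimension at most three. Column $b$ of the matrix $\Z^*(\chi)=[\tr(A_a^{-1}A_b)]$ is the image of $A_b$ under a fixed linear map, and (i) follows.

In particular $X^\tau(\dc)=(\Z^*)^{-1}(A^3(D))$ is closed. By \eqref{eqn-section} and the first paragraph, $\ve\mapsto\chi_\ve$ is inverse to the restriction of $\Z^*$. It is a polynomial map, because $t_g(\chi_\ve)=\frac12s_g(\chi_\ve)$ is a polynomial in the $\ve_{ab}$ by Lemma \ref{lem-traces}.
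\end{proof}

\begin{thm}\label{thm-main}
If $A(D)=A^3(D)$, then $X^\tau(\dc)=X(\dc)$ and $\Z$ induces an isomorphism $(\hc\otimes\C)/\sqrt0\to\C[X(\dc)]$. Conversely, if $\Z$ induces an isomorphism, then $A(D)=A^3(D)$.
\end{thm}

\begin{proof}
If $A(D)=A^3(D)$, every character satisfies (i). By Theorem \ref{thm-corr}, $X^\tau(\dc)=X(\dc)$ and $\Z^*\colon X(\dc)\to A(D)$ is an isomorphism. Now pass to coordinate rings.

Conversely, suppose that $\Z^*$ is an isomorphism. By \eqref{eqn-inv} we have $\Z^*(\chi\circ\tau)=\Z^*(\chi)$, so injectivity gives (iii) for every $\chi$. Then (i) and surjectivity give $A(D)=A^3(D)$.
\end{proof}

This completes the proofs of Theorems \ref{intro-main} and \ref{intro-corr}. We turn to the knot group. Let $\lk\colon\pi_1(E_K)\to\mathbb Z$ send each $m_a$ to $1$. A trace-free matrix in $\SL_2\C$ has square $-I$, so the formula
\[
\lambda(g)=\bi^{\lk(g)}\phi(g)
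\]
is a bijection between trace-free representations $\lambda\colon\pi_1(E_K)\to\SL_2\C$ and trace-free representations $\phi$ of $\Gamma$. Let $\lambda_\ve$ correspond to $\phi_\ve$. Taking the character of $\phi|_G$ defines the map $\mathfrak Y\colon X_{TF}(E_K)\to X^\tau(\dc)$ of \cite{NY}. It sends the character of $\lambda_\ve$ to $\chi_\ve$, so the inverse in Theorem \ref{thm-corr} factors through $X_{TF}(E_K)$, as it does in \cite{Cor}. We say that a point of $X_{TF}(E_K)$ \emph{lies over} its image under the surjection $\Z^*\circ\mathfrak Y\colon X_{TF}(E_K)\to A^3(D)$.

\begin{cor}\label{cor-tf}
The map $\Z^*\circ\mathfrak Y$ is a bijection from the irreducible metabelian characters in $X(E_K)$ to the augmentations of rank two. It is two-to-one from the non-metabelian characters in $X_{TF}(E_K)$ onto the augmentations of rank three.
\end{cor}

\begin{proof}
Fix $\ve\in A^3(D)$, and let $\psi=\tr\phi$ for a trace-free $\phi$ lying over $\ve$. By Theorem \ref{thm-corr}, $\psi|_G=\chi_\ve$. For odd words $x,y$, equation \eqref{eqn-CH} gives
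\[
\psi(x)\psi(y)=\chi_\ve(xy)-\chi_\ve(xy^{-1}).
\]
So $\ve$ determines $\psi$ on the odd words up to one overall sign. Both signs occur, since all the $M_a$ may be negated. The characters over $\ve$ are therefore those of $\lambda_\ve$ and $(-1)^{\lk}\lambda_\ve$. They coincide exactly when $\phi_\ve$ has trace zero on all odd words.

If $\ve$ has rank one, the $M_a$ are multiples of $\sg_1$, and these representations are abelian. If $\ve$ has rank two, the $M_a$ span the off-diagonal matrices. Then $\lambda_\ve$ is irreducible and metabelian, and odd words have trace zero. If $\ve$ has rank three, the $M_a$ span the trace-free matrices. Then $\lambda_\ve$ is irreducible, and some $\tr(M_aM_bM_c)$ is non-zero by \eqref{eqn-pauli}.

It remains to see that an irreducible metabelian $\lambda\colon\pi_1(E_K)\to\SL_2\C$ has trace zero whenever $\lk$ is odd. This shows that it is trace-free and does not lie over an augmentation of rank three. The image of $\lambda$ is generated by $\lambda(m_1)$ and the abelian normal subgroup $N=\lambda(\ker\lk)$. By irreducibility $N$ is not scalar, so it has one or two invariant lines, which $\lambda(m_1)$ permutes. By irreducibility again there are two, and $\lambda(m_1)$ exchanges them. Every element with odd $\lk$ then exchanges them too, and has trace zero.
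\end{proof}

\section{Applications, representations into $\SU(2)$ and $\SL_2\R$}\label{sec-appl}

For a real augmentation, the signature tells us how to choose $V$ in Lemma \ref{lem-matrices}. Put
\[
\ve(a,b,c)=\ve_{ab}^2+\ve_{ac}^2+\ve_{bc}^2-\ve_{ab}\ve_{ac}\ve_{bc}-2 .
\]

\begin{defn}[\cite{Cor}]
An augmentation of rank three is \emph{elliptic} if the numbers $\ve_{ab}$ for $a<b$, and $\ve(a,b,c)$ for $a<b<c$, all lie in the real interval $[-2,2]$.
\end{defn}

\begin{thm}\label{thm-su2}
For $\ve\in A(D)$ of rank three, the following are equivalent:
\begin{enumerate}
\item[(a)] $\ve$ is elliptic;
\item[(b)] $\ve$ is real and positive semidefinite;
\item[(c)] an $\SU(2)$ character lies over $\ve$.
\end{enumerate}
Such a character is never binary-dihedral.
\end{thm}

\begin{proof}
The principal minors of $\ve$ of sizes one, two and three are $2$, $4-\ve_{ab}^2$ and $4-2\ve(a,b,c)$, and the larger ones vanish. Under (a) they are all non-negative, which gives (b). Under (b) we can take $V$ real. Then each $M_a$ is a Hermitian involution, so $\lambda_\ve(m_a)=\bi M_a\in\SU(2)$, which gives (c).

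Under (c), $\chi_\ve$ is an $\SU(2)$ character, and its values lie in $[-2,2]$. These values include $\ve_{ab}=\chi_\ve(m_am_b)$. They also include $\ve(a,b,c)$, which is the value on the commutator of $m_bm_a$ and $m_am_c$ by Fricke's commutator identity. This gives (a). The last claim follows from Corollary \ref{cor-tf}, as the binary-dihedral group is metabelian.
\end{proof}

\begin{thm}\label{thm-sl2r}
If $\ve\in A(D)$ is real, of rank three and not elliptic, then $\chi_\ve$ is the character of a non-abelian representation $\pi_1(\dc)\to\SL_2\R$.
\end{thm}

\begin{proof}
The form $\ve$ has positive diagonal and, by Theorem \ref{thm-su2}, is not positive semidefinite. So its signature is $(2,1)$ or $(1,2)$. In the first case choose $V$ with rows $1,3$ real and row $2$ purely imaginary; then every $M_a$ is real. In the second case choose rows $1,3$ purely imaginary and row $2$ real; then every $M_a$ is purely imaginary. Either way the products $M_aM_b$ are real, so $\phi_\ve(G)\subset\SL_2\R$. Like the products $\sg_p\sg_q$, they span all $2\times2$ matrices over $\C$, so $\phi_\ve(G)$ is not abelian.
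\end{proof}

\end{document}
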